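\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Tangent Functions and the Second Largest Complete Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\geq 4$ be a power of $2$. A cap in $\PG(3,q)$ is a set of points with no three on a line. The largest caps, called ovoids, have $q^2+1$ points. A problem going back to Segre asks how large a cap can be if it lies in no ovoid. There are examples with about $q^2/2$ points, while the earlier upper bounds have the form $q^2-O(q)$.

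We prove that every cap with more than $(3q^2+q+4)/4$ points lies in a unique ovoid. The gap between the two largest sizes of complete caps therefore has order $q^2$, and we determine it to within a factor of two. The proof uses the lemma of tangents to interpolate all the tangent functions of the cap by one form. We expand this form along the Frobenius map and show that it has a factor which defines a symplectic polarity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\PG(3,q)$ be the three-dimensional projective space over the finite field $\F_q$. A \textsl{cap} is a set $K$ of points of $\PG(3,q)$, no three of which are collinear. A line is a \textsl{secant} of $K$ if it contains two points of $K$, and a \textsl{tangent} if it contains one. The cap is \textsl{complete} if no larger cap contains it, that is, if every point outside $K$ lies on a secant.

For $q>2$, Bose \cite{Bose} and Qvist \cite{Qvist} showed that a cap has at most $q^2+1$ points. Caps of this size are called \textsl{ovoids}, and every plane meets an ovoid in $1$ or $q+1$ points \cite{Hirschfeld}. Elliptic quadrics are ovoids. When $q\geq 8$ is an odd power of $2$, Tits \cite{Tits} found a second family.

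It is natural to ask how many points force a cap to lie in an ovoid.

\begin{question}
\label{ques:main}
What is the largest size $m_2'(3,q)$ of a complete cap in $\PG(3,q)$ that is not an ovoid? In particular, what is the order of magnitude of the gap $q^2+1-m_2'(3,q)$?
\end{question}

\noindent Question~\ref{ques:main} is one of the packing problems surveyed in \cite{HS} and \cite{HTopen}. It is also a question about codes, because caps of size $n$ are the parity check matrices of linear codes with length $n$, redundancy $4$ and minimum distance at least $4$.

A construction of Segre \cite{Segre59}, which we recall in Section~\ref{sec:extension}, shows for even $q$ that
\begin{equation}
\label{eq:lower}
m_2'(3,q)\geq \frac{q^2+q+4}{2}.
\end{equation}
The known upper bounds are much larger. When $q$ is odd, large plane sections of a cap lie on conics. This leads to a gap of order at least $q^{3/2}$, and of order $q^2$ when $q$ is prime; see \cite{HS} and \cite{NS}.

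When $q$ is even, large plane sections need not lie on conics, and less is known. Segre \cite{Segre67} obtained a gap of about $\sqrt q/2$, Hirschfeld and Thas \cite{HT87} obtained about $q/2$, and Chao \cite{Chao} proved that $m_2'(3,q)\leq q^2-q+5$ for $q\geq 8$. To our knowledge, the best bounds to date are those of Thas \cite{Thas}:
\begin{equation}
\label{eq:thas}
m_2'(3,q)<
\begin{cases}
q^2-(\sqrt5-1)q+5 & \text{if $q\geq 8$ is even},\\
q^2-2q+3\sqrt q+2 & \text{if $q\geq 2048$ is even}.
\end{cases}
\end{equation}
Cao and Ou \cite{CaoOu} also stated a bound of the form $q^2-2q+O(1)$; their proof is discussed in \cite{Thas}. For even $q$, then, the gap was known only to lie between a multiple of $q$ and a multiple of $q^2$.

\subsection{New Results}
\label{sec:results}

We answer the second part of Question~\ref{ques:main} for every even $q\geq 4$.

\begin{theorem}
\label{thm:main}
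Let $q\geq 4$ be even. Every complete cap in $\PG(3,q)$ with more than $(3q^2+q+4)/4$ points is an ovoid.
\end{theorem}

\noindent Together with \eqref{eq:lower}, Theorem~\ref{thm:main} determines the gap to within a factor of two.

\begin{corollary}
\label{cor:gap}
If $q\geq 4$ is even, then
\[
\frac{q^2-q}{4}\;\leq\; q^2+1-m_2'(3,q)\;\leq\;\frac{q^2-q-2}{2}.
\]
\end{corollary}

Theorem~\ref{thm:main} is sharp for $q=4$, where it is known that $m_2'(3,4)=14$ \cite{HS}. It improves \eqref{eq:thas} for every even $q\geq 8$. For $q=8$, $16$ and $32$, the upper bounds $59$, $241$ and $989$ become $51$, $197$ and $777$.

\subsubsection{Unique Extension}

The proof does not depend on a classification of ovoids, which is still open for even $q$. Nevertheless, a large cap determines the ovoid that contains it.

\begin{theorem}
\label{thm:unique}
Let $q\geq 4$ be even. A cap in $\PG(3,q)$ with more than $(3q^2+q+4)/4$ points is contained in exactly one ovoid.
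\end{theorem}

\noindent Equivalently, a linear $[n,n-4]$ code over $\F_q$ with minimum distance at least $4$ and $n>(3q^2+q+4)/4$ is a shortening of a $[q^2+1,q^2-3,4]$ code.

\subsection{Important Remarks and Outline of Paper}
\label{sec:outline}

We do not determine $m_2'(3,q)$ exactly for $q\geq 8$. The constants $1/2$ in \eqref{eq:lower} and $3/4$ in Theorem~\ref{thm:main} remain apart, and we prove nothing new for odd $q$.

Our starting point is the method that Chowdhury \cite{Chowdhury} applies to the MDS conjecture, building on work of Ball \cite{Ball}. A tangent function is defined only up to a scalar. Segre's lemma of tangents allows all these scalars to be chosen at once so that the functions agree on the secants, after which they can be interpolated. We carry this out for a whole cap, instead of working in one plane section at a time. In \cite{Chowdhury} the characteristic enters through the ranks of inclusion matrices. Here it enters through the parities of the binomial coefficients in Lemma~\ref{lem:orders}.

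Several other ideas come from earlier work. The interpolating form is an analogue for caps of Segre's envelope of a plane arc \cite{Segre67}, which was extended to arcs in higher dimension in \cite{BTB} and derived from the scaled lemma of tangents in \cite{BL}. Chen and Huang \cite{CH} differentiate this envelope, and use a Frobenius derivation, in their work on MDS codes in even characteristic. Comparing a point of a variety with its Frobenius image is the idea behind the method of St\"ohr and Voloch \cite{SV}. Finally, Segre \cite{SegreOvoid} proved that an ovoid defines a symplectic polarity when $q$ is even, and Theorem~\ref{thm:factor} produces such a polarity for much smaller caps.

Section~\ref{sec:interpolation} collects the facts about forms that we need, and Section~\ref{sec:tangent} introduces the tangent functions. Section~\ref{sec:reduction1} derives Theorem~\ref{thm:main} from a factorization, Theorem~\ref{thm:factor}. Section~\ref{sec:reduction2} derives that factorization from Lemma~\ref{lem:crux}, which is proved in Section~\ref{sec:segre}. Section~\ref{sec:extension} proves Theorem~\ref{thm:unique} and Corollary~\ref{cor:gap}.

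\section{Polynomial Interpolation}
\label{sec:interpolation}

From now on, $q=2^h\geq 4$. We put $\theta_2=q^2+q+1$ and $\theta_3=(q+1)(q^2+1)$.

\medskip
\noindent\textbf{Notation:} Each point of $\PG(3,q)$ is represented by a fixed vector in $\F_q^4$. Forms are homogeneous polynomials over $\F_q$ in $L=(L_1,\ldots,L_4)$, and their zeros lie in the \textsl{dual space}, taken over the algebraic closure of $\F_q$. We write $X\cdot L=\sum X_iL_i$ and $L^q=(L_1^q,\ldots,L_4^q)$.

For a point or line $A$ of $\PG(3,q)$, let $A^\perp$ be the set of $L$ with $X\cdot L=0$ for all $X\in A$. These sets are the \textsl{rational planes} and \textsl{rational lines} of the dual space. A plane $\pi$ of $\PG(3,q)$ is identified with its coordinate vector, and so becomes a \textsl{rational point} of the dual space. Thus $\pi\in A^\perp$ means that $\pi$ contains $A$.

Given a rational point $\pi$, we may choose coordinates $L=(z,y_1,y_2,y_3)$ over $\F_q$ with $\pi=(1,0,0,0)$. A form $G$ then has an expansion
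\begin{equation}
\label{eq:local}
G=\sum_j z^{\deg G-j}\,G_j(y),
\end{equation}
where $G_j$ has degree $j$. The \textsl{order} of $G$ at $\pi$ is the least $j$ with $G_j\neq 0$, and this $G_j$ is the \textsl{lowest term}. We often use the fact that a form whose partial derivatives all vanish is a square.

\medskip
Our first lemma interpolates forms that are given on the planes dual to a cap.

\begin{lemma}
\label{lem:glue}
Let $K$ be a cap, and for each $P\in K$ let $f_P$ be a form of degree $t$ on $P^\perp$. Suppose that $f_P=f_Q$ on $(PQ)^\perp$ for all distinct $P,Q\in K$. Then some form $\phi$ of degree $t$ restricts to $f_P$ on $P^\perp$ for every $P\in K$.
\end{lemma}

\begin{proof}
Write $K=\{P_1,\ldots,P_n\}$, and suppose that $\phi$ has the required restrictions for $P_1,\ldots,P_{j-1}$. On $P_j^\perp$, the form $f_{P_j}-\phi$ vanishes on the lines $(P_iP_j)^\perp$ with $i<j$. These lines are distinct because $K$ is a cap. Hence $f_{P_j}-\phi=g\prod_{i<j}(P_i\cdot L)$ on $P_j^\perp$ for some form $g$, possibly zero. Extend $g$ to the dual space and add $g\prod_{i<j}(P_i\cdot L)$ to $\phi$. The result has the required restrictions for $P_1,\ldots,P_j$.
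\end{proof}

On a line we need only one interpolation identity. A form of degree $q-1$ takes a well-defined value at each rational point.

\begin{lemma}
\label{lem:sum}
The values of a binary form $A$ of degree $q-1$ at the $q+1$ points of $\PG(1,q)$ add up to zero.
\end{lemma}

\begin{proof}
Both $\sum_{s\in\F_q}A(1,s)$ and $A(0,1)$ equal the coefficient of $s^{q-1}$ in $A(1,s)$, and the characteristic is $2$.
\end{proof}

We will expand forms along the line that joins $L$ to $L^q$.

\begin{definition}
\label{def:sigma}
For a form $G$, define forms $\sigma_k(G)$ by
\[
G(L+\eps L^q)=\sum_{k\geq 0}\sigma_k(G)\,\eps^k .
\]
\end{definition}

\noindent The form $\sigma_k(G)$ is zero or has degree $\deg G+k(q-1)$. The operators $\sigma_k$ commute with changes of coordinates over $\F_q$, and with restriction to rational planes and lines.

\begin{lemma}
\label{lem:power}
Let $A$ be a binary form whose degree is divisible by $q$. If $\sigma_k(A)=0$ for $1\leq k\leq q/2$, then $A$ is a $q$-th power.
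\end{lemma}

\begin{proof}
Let $C(a,b)$ be a binary form of even degree with $\sigma_1(C)=0$. Euler's identity gives $aC_a+bC_b=0$, and the hypothesis gives $a^qC_a+b^qC_b=0$. Thus $C_a=C_b=0$, so $C=C'^2$ for some form $C'$. Moreover, $\sigma_{2k}(C)=\sigma_k(C')^2$. Starting from $A$, we can apply this step $h$ times.
\end{proof}

\section{Tangent Functions}
\label{sec:tangent}

Let $K$ be a cap with $n$ points, and put
\begin{equation}
\label{eq:parameters}
\delta=q^2+1-n,\qquad t=q+1+\delta .
\end{equation}
Of the $\theta_2$ lines through a point of $K$, exactly $n-1$ are secants and $t$ are tangents. Note that $n+t=q^2+q+2$. Define
\[
R=\prod_{P\in K}(P\cdot L),\qquad R_P=\frac{R}{P\cdot L}.
\]

Let $\Theta(L)$ be the vector of four forms of degree $\theta_2$ determined by
\begin{equation}
\label{eq:theta}
v\cdot\Theta(L)=\det\bigl(v,\,L,\,L^q,\,L^{q^2}\bigr)\qquad\text{for all $v$}.
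\end{equation}
If $L\in P^\perp$, then $L^q$ and $L^{q^2}$ also lie in $P^\perp$. Therefore
\[
\Theta(L)=M_P(L)\,P\qquad\text{on $P^\perp$},
\]
where $M_P$ is a nonzero multiple of the Moore determinant in three coordinates on $P^\perp$. This determinant is a product of $\theta_2$ linear forms, which define the rational lines $\ell^\perp$ with $P\in\ell$, once each. The factors that belong to secants are those of $R_P$.

\begin{definition}
\label{def:tangent}
The \textsl{tangent function} at $P\in K$ is the form $f_P=M_P/R_P$ on $P^\perp$.
\end{definition}

\noindent Thus $f_P$ is a product of $t$ pairwise nonproportional linear forms, one for each tangent at $P$. Definition~\ref{def:tangent} also fixes its scalar factor. With this choice of scalars, one form interpolates all the tangent functions.

\begin{lemma}
\label{lem:crux}
If $n>t$, then there is a form $\phi$ of degree $t$ that restricts to $f_P$ on $P^\perp$ for every $P\in K$, and the form $F=R\phi$ satisfies $\nabla F=\Theta$.
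\end{lemma}

We prove Lemma~\ref{lem:crux} in Section~\ref{sec:segre}. It has the following consequence.

\begin{corollary}
\label{cor:secants}
Suppose that $n>t$ and that $X\notin K$ lies on a secant. Then $X\cdot L$ does not divide $\phi$, and $X$ lies on at least $(n-t)/2$ secants.
\end{corollary}

\begin{proof}
Let $PQ$ be a secant through $X$. The form $\phi$ equals $f_P$ on the line $(PQ)^\perp\subset X^\perp$, so it is not identically zero there. Hence $\phi$ restricts to a nonzero form of degree $t$ on $X^\perp$. This form vanishes on $\ell^\perp$ for each tangent $\ell$ through $X$, so there are at most $t$ such tangents. At least $n-t$ points of $K$ therefore lie on secants through $X$.
\end{proof}

\section{Proof that Theorem~\ref{thm:factor} Implies Theorem~\ref{thm:main}}
\label{sec:reduction1}

In this section and the next, $K$ is a complete cap with $n>(3q^2+q+4)/4$. In terms of \eqref{eq:parameters}, this means that
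\begin{equation}
\label{eq:range}
0\leq\delta<\frac{q(q-1)}{4},\qquad\text{and so}\qquad n-t=q^2-q-2\delta>\frac{q(q-1)}{2}>2\delta .
\end{equation}
Let $\phi$ and $F=R\phi$ be as in Lemma~\ref{lem:crux}. The main step is to factorize $F$.

\begin{theorem}
\label{thm:factor}
There are a nonsingular alternating $4\times4$ matrix $B$ over $\F_q$, a form $U$ and a set $\cN$ of planes of $\PG(3,q)$ with the following properties, where $S=L\cdot BL^q$.
\begin{enumerate}
\item[(i)] $F=SU$, and $\sigma_k(F)=0$ for $1\leq k\leq q/2$.
\item[(ii)] $U$ vanishes at every rational point $\pi$. Its gradient there is $B\pi$ if $\pi\in\cN$, and is zero otherwise.
\item[(iii)] Every point of $K$ lies on a plane of $\cN$. If $\pi\in\cN$ and $P\in\pi\cap K$, then $B\pi$ is the point $P$. In particular, $|\pi\cap K|\leq 1$ for all $\pi\in\cN$.
\end{enumerate}
\end{theorem}

We will compare an upper bound for $|\cN|$ with a lower bound. The upper bound is a standard variance count. It does not use Theorem~\ref{thm:factor}.

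\begin{lemma}
\label{lem:variance}
Let $N$ be the number of planes that contain at most one point of $K$. Then $N\leq q^2+1+2\delta$. If $q\geq 8$, then $N\leq q^2+1+\frac53\delta$.
\end{lemma}

\begin{proof}
Write $x=|\pi\cap K|$. Summing over all $\theta_3$ planes gives $\sum x=n\theta_2$ and $\sum x(x-1)=n(n-1)(q+1)$. Put $s_1=\sum(x-1)$ and $s_2=\sum(x-1)^2$. Since $0<s_1\leq\sum_{x\geq2}(x-1)$, the Cauchy--Schwarz inequality yields $s_1^2\leq(\theta_3-N)s_2$.

Now $\theta_2^2-(q+1)\theta_3=q^2$, so
\[
\theta_3s_2-s_1^2=\theta_3\sum x^2-\Bigl(\sum x\Bigr)^2=q^2n(\theta_3-n)=q^2n(q^3+q+\delta).
\]
Also $\theta_3\geq(q+1)n$, so
\[
s_2=n(n-1)(q+1)-n\theta_2+\theta_3\geq n\bigl((q+1)n-\theta_2\bigr)=n\bigl(q^3-(q+1)\delta\bigr).
\]
By \eqref{eq:range} we have $\delta\leq q(q-1)/4-1$. It follows that
\[
N-q^2-1\leq\frac{q^2(q^3+q+\delta)}{q^3-(q+1)\delta}-q^2-1=\frac{q^3+2q^2+q+1}{q^3-(q+1)\delta}\,\delta\leq\frac{4(q^3+2q^2+q+1)}{3q^3+5q+4}\,\delta .
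\]
The last fraction is less than $2$ for $q=4$, and less than $5/3$ for $q\geq8$.
\end{proof}

The lower bound comes from a parity condition on lines.

\begin{lemma}
\label{lem:parity}
Let $\pi$ and $\pi'$ be rational points of the dual space with $\pi'\cdot B\pi\neq0$. Then the line $\lambda$ joining them contains an even number of elements of $\cN$.
\end{lemma}

\begin{proof}
The form $S$ has degree $q+1$, vanishes at every rational point, and has gradient $BL^q$. Its derivative at $\pi$ along $\lambda$ is nonzero. Hence $S|_\lambda$ is a nonzero form with simple zeros at the $q+1$ rational points of $\lambda$.

By Theorem~\ref{thm:factor}(ii), the quotient $A=U|_\lambda/S|_\lambda$ is a binary form of degree $q^2-q$. Its value at a rational point is the ratio of the derivatives of $U$ and $S$ along $\lambda$. This value is $1$ on $\cN$ and $0$ off $\cN$.

Since $B$ is alternating, $S(L+\eps L^q)\equiv S(L)\pmod{\eps^q}$. On $\lambda$ we have $F=S^2A$, so Theorem~\ref{thm:factor}(i) gives $\sigma_k(A)=0$ for $1\leq k\leq q/2$. By Lemma~\ref{lem:power}, $A$ is the $q$-th power of a form of degree $q-1$. That form takes the same values as $A$ at rational points, and Lemma~\ref{lem:sum} finishes the proof.
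\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O=\{B\pi:\pi\in\cN\}$, a set of points of $\PG(3,q)$. By Theorem~\ref{thm:factor}(iii) and Lemma~\ref{lem:variance},
\begin{equation}
\label{eq:upperO}
K\subseteq O\qquad\text{and}\qquad |O|=|\cN|\leq q^2+1+2\delta .
\end{equation}

Take $X=B\pi\in O$. The point $X$ lies in the plane $\pi$, and $\pi'\cdot B\pi=\pi\cdot B\pi'$ for all $\pi'$. Thus $B$ maps the lines through $\pi$ considered in Lemma~\ref{lem:parity} onto the $q^2$ lines through $X$ that do not lie in $\pi$. Each of these $q^2$ lines contains an even number of points of $O$, one of which is $X$. In particular, $|O|\geq q^2+1$.

Suppose that $X\notin K$. Then $\pi\cap K=\emptyset$ by Theorem~\ref{thm:factor}(iii), so every secant of $K$ through $X$ is one of these $q^2$ lines. Such a secant contains at least three points of $O$, and hence at least four. Since $K$ is complete, Corollary~\ref{cor:secants} provides at least $(n-t)/2$ such secants. By \eqref{eq:range},
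\[
|O|\geq 1+q^2+(n-t)>q^2+1+2\delta,
\]
which contradicts \eqref{eq:upperO}. Therefore $O=K$, and $K$ has at least $q^2+1$ points.
\end{proof}

\section{Proof that Lemma~\ref{lem:crux} Implies Theorem~\ref{thm:factor}}
\label{sec:reduction2}

We begin by expanding $F$ as in Definition~\ref{def:sigma}. The next lemma is the source of the constant $3/4$.

\begin{lemma}
\label{lem:expansion}
We have $\sigma_k(F)=0$ for $1\leq k\leq q/2$. Moreover, $\sigma_q(F)=U^2$, where $U=RZ$ and $Z$ is zero or a form of degree $\delta$.
\end{lemma}

\begin{proof}
Modulo $\eps^{q^2}$, formula \eqref{eq:theta} gives
\[
v\cdot\Theta(L+\eps L^q)\equiv\det\bigl(v,\,L+\eps L^q,\,L^q+\eps^qL^{q^2},\,L^{q^2}\bigr)=v\cdot\Theta(L).
\]
The partial derivatives of $L^q$ vanish, so the gradient of $F(L+\eps L^q)$ with respect to $L$ is $\Theta(L+\eps L^q)$. Hence $\nabla\sigma_k(F)=0$ for $1\leq k<q^2$, and each of these $\sigma_k(F)$ is a square.

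For $P\in K$ we have $P\cdot(L+\eps L^q)=(P\cdot L)+\eps(P\cdot L)^q$. It follows that $R$ divides every $\sigma_k(F)$. As $R$ is squarefree, $R^2$ divides $\sigma_k(F)$ for $1\leq k<q^2$.

If $k\leq q/2$, then
\[
\deg F+k(q-1)\leq q^2+q+2+\frac{q(q-1)}{2}=\frac{3q^2+q+4}{2}<2n,
\]
so $\sigma_k(F)=0$. Finally, $\deg F+q(q-1)=2(q^2+1)=2(n+\delta)$.
\end{proof}

Let $\cN$ be the set of planes $\pi$ at which $F$ has order $2$. Lemma~\ref{lem:expansion} leaves only two kinds of behavior at a rational point.

\begin{lemma}
\label{lem:orders}
Let $\pi$ be a rational point of the dual space.
\begin{enumerate}
\item[(a)] If $\pi\notin\cN$, then $F$ has order at least $q+2$ at $\pi$, and $U$ has order at least $q+1$.
\item[(b)] If $\pi\in\cN$, then $U$ has order $1$ at $\pi$, and $F_2=U_1^2$ in the expansions \eqref{eq:local}. In this case $|\pi\cap K|\leq1$. If $\pi\cap K=\{P\}$, then $U_1$ is a multiple of $P\cdot L$ and $Z(\pi)\neq0$.
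\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\deg F=q^2+q+2$, and let $r$ be the order of $F$ at $\pi$. Setting $z=1$ in \eqref{eq:local}, we obtain
\[
F(L+\eps L^q)=\sum_{j\geq r}(1+\eps)^{D-j}F_j(y+\eps y^q).
\]
The terms of $F_j(y+\eps y^q)-F_j(y)$ have degree at least $j+q-1$ in $y$. So, for $j<r+q-1$, the part of $\sigma_k(F)$ of degree $j$ in $y$ is
\begin{equation}
\label{eq:binomial}
\binom{D-j}{k}F_j .
\end{equation}
Suppose that $j<r+q-1$ and $F_j\neq0$. By Lemma~\ref{lem:expansion}, the binomial coefficient is even for $k=1,2,4,\ldots,q/2$. Lucas' theorem shows that $q$ divides $D-j$, that is, $j\equiv2\pmod q$. In particular, either $r=2$ or $r\geq q+2$.

If $r\geq q+2$, then \eqref{eq:binomial} applies to all $j\leq2q$, and among these only $j=q+2$ can have $F_j\neq0$. Since $\binom{q^2}{q}$ is even, $U^2=\sigma_q(F)$ has order at least $2q+1$. This proves (a).

If $r=2$, then the lowest term of $\sigma_q(F)$ is $\binom{q^2+q}{q}F_2=F_2$. Thus $U$ has order $1$ and $U_1^2=F_2$. Now $U=RZ$, and the lowest term of $R$ is a constant multiple of the product of the forms $P\cdot L$ with $P\in\pi\cap K$. The rest of (b) follows.
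\end{proof}

\begin{lemma}
\label{lem:nonempty}
The set $\cN$ is nonempty. Consequently, $Z\neq0$.
\end{lemma}

\begin{proof}
Since $\deg F<\theta_3$, there is a rational plane $X^\perp$ on which $F$ is not identically zero. For $v,L\in X^\perp$, the determinant in \eqref{eq:theta} vanishes. Thus all derivatives of $F$ along $X^\perp$ are zero, and $F$ restricts to a square there. It therefore vanishes on at most $(q^2+q+2)/2<\theta_2$ lines of $X^\perp$.

Choose a rational line on which $F$ is not identically zero. The orders of $F$ at its $q+1$ rational points add up to at most $\deg F<(q+1)(q+2)$. By Lemma~\ref{lem:orders}(a), one of these points is in $\cN$. Lemma~\ref{lem:orders}(b) then shows that $U\neq0$.
\end{proof}

We want to show that $Z$ divides $\phi$. We do this by finding many lines on which both forms vanish.

\begin{lemma}
\label{lem:flat}
If a tangent $\ell$ lies in no plane of $\cN$, then $Z$ vanishes on $\ell^\perp$.
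\end{lemma}

\begin{proof}
Let $\pi$ be a plane through $\ell$. The order of $R$ at $\pi$ is $|\pi\cap K|$, so Lemma~\ref{lem:orders}(a) shows that $Z$ has order at least $q+1-|\pi\cap K|$ there. The sum of $|\pi\cap K|$ over the $q+1$ planes through $\ell$ is $n+q$. The orders of $Z$ on $\ell^\perp$ therefore add up to at least
\[
(q+1)^2-(n+q)=q+\delta>\deg Z.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:divides}
We have $\phi=SZ$ for a form $S$ of degree $q+1$. Each $P\in K$ lies on exactly one plane $\pi_P\in\cN$, and $S|_{P^\perp}$ is the product of the linear forms that belong to the $q+1$ tangents in $\pi_P$.
\end{lemma}

\begin{proof}
Write $\phi=G\phi'$ and $Z=GZ'$, where $\phi'$ and $Z'$ are coprime, and put $d=\deg\phi'$. Then $\deg Z'=d-q-1$, so $q+1\leq d\leq t$.

Let $P\in K$. Since $f_P$ is squarefree, exactly $d$ of the tangents $\ell$ at $P$ have $\phi'=0$ on $\ell^\perp$, and $G$ does not vanish identically on any of these $d$ lines $\ell^\perp$. Let $j_P$ be the number of planes of $\cN$ through $P$, and put $N_1=\sum_{P\in K}j_P$. By Lemma~\ref{lem:orders}(b), each of these planes meets $K$ only in $P$, so $N_1\leq N$.

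The $j_P$ planes contain at most $j_Pq+1$ lines through $P$. By Lemma~\ref{lem:flat}, at least $d-j_Pq-1$ tangents at $P$ therefore give lines on which both $\phi'$ and $Z'$ vanish. Different points of $K$ have different tangents, so B\'ezout's theorem gives $nd-qN_1-n\leq d(d-q-1)$. Equivalently,
\begin{equation}
\label{eq:bezout}
(n-d)(d-q-1)\leq q(N_1-n).
\end{equation}

\smallskip
\noindent\textbf{Case 1:} $d\geq2q+1$.
Then $\delta\geq q$, so $q\geq8$ by \eqref{eq:range}. By Lemma~\ref{lem:variance}, the right side of \eqref{eq:bezout} is at most $\frac83q\delta$. The left side is a concave function of $d$, so it suffices to show that it exceeds $\frac83q\delta$ at $d=t$ and at $d=2q+1$.

At $d=t$ it equals $(n-t)\delta$, which is more than $\frac72q\delta$ by \eqref{eq:range}. At $d=2q+1$ it equals $q(q^2-2q-\delta)$, so we need $11\delta<3(q^2-2q)$. This holds because $4\delta\leq q^2-q-4$ and $q^2-13q+44>0$. Hence Case 1 does not occur.

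\smallskip
\noindent\textbf{Case 2:} $d\leq2q$.
If $\pi\in\cN$ contains $P$, then $Z(\pi)\neq0$ by Lemma~\ref{lem:orders}(b), and so $G(\pi)\neq0$. All $q+1$ lines through $P$ in $\pi$ are tangents, and they must then be among the $d$ tangents that belong to $\phi'$. Two such planes would give $2q+1$ tangents. Hence $j_P\leq1$ for all $P$, and $N_1\leq n$.

Since $n>d\geq q+1$, inequality \eqref{eq:bezout} now forces $d=q+1$ and $N_1=n$. Thus $Z'$ is a constant and every $j_P$ equals $1$. We take $S=\phi'/Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
By Lemma~\ref{lem:divides}, $F=RZS=SU$. Together with Lemma~\ref{lem:expansion}, this gives (i), once we have identified $S$.

Let $P\in K$, and let $a$ and $b$ be independent rational linear forms on $P^\perp$ that vanish at $\pi_P$. By Lemma~\ref{lem:divides}, $S|_{P^\perp}$ is a multiple of $ab^q+a^qb$, and $\sigma_1(ab^q+a^qb)=0$. So $\sigma_1(S)$ vanishes on $n>2q$ planes. As it is zero or has degree $2q$, we conclude that
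\[
\sigma_1(S)=\sum_{i=1}^4L_i^q\,\frac{\partial S}{\partial L_i}=0 .
\]
The forms $L_1^q,\ldots,L_4^q$ are a regular sequence, so the relations among them are generated by the trivial ones. The partial derivatives of $S$ have degree $q$. Hence $\nabla S=BL^q$ for a constant alternating matrix $B$. Since $q+1$ is odd, Euler's identity gives $S=L\cdot BL^q$.

Suppose that $B$ is singular. Then it has rank $2$, and $S=ab^q+a^qb$ for two rational linear forms $a$ and $b$. So $\phi$ has a factor $X\cdot L$ with $X\in\PG(3,q)$. This is impossible for $X\in K$, because $f_X\neq0$. It is impossible for $X\notin K$ by Corollary~\ref{cor:secants}, because $K$ is complete. Thus $B$ is nonsingular.

At every rational point $\pi$, the form $S$ now has order $1$ and lowest term $S_1=(B\pi)\cdot L$. If $\pi\in\cN$, then $U_1^2=F_2=S_1U_1$ by Lemma~\ref{lem:orders}(b), so $U_1=S_1$. If $\pi\notin\cN$, then $U$ has order at least $2$ by Lemma~\ref{lem:orders}(a). This proves (ii).

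Finally, every point of $K$ lies on a plane of $\cN$ by Lemma~\ref{lem:divides}. If $\pi\in\cN$ contains $P\in K$, then $(B\pi)\cdot L=U_1$ is a multiple of $P\cdot L$ by Lemma~\ref{lem:orders}(b). This proves (iii).
\end{proof}

\section{Proof of Lemma~\ref{lem:crux}}
\label{sec:segre}

Here $K$ is any cap with $n>t$. We first show that the tangent functions of Definition~\ref{def:tangent} agree on the secants. This is the scaled form of Segre's lemma of tangents for caps.

\begin{lemma}
\label{lem:segre}
If $P$ and $Q$ are distinct points of $K$, then $f_P=f_Q$ on $(PQ)^\perp$.
\end{lemma}

\begin{proof}
Choose coordinates over $\F_q$ in which $P\cdot L=L_1$ and $Q\cdot L=L_2$. The change of coordinates multiplies the determinant in \eqref{eq:theta} by a nonzero constant $c$. Let $\Delta(a,b,e)$ be the determinant with rows $(a,b,e)$, $(a^q,b^q,e^q)$ and $(a^{q^2},b^{q^2},e^{q^2})$. There are no signs in characteristic $2$, so
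\[
M_P=c\,\Delta(L_2,L_3,L_4)\qquad\text{and}\qquad M_Q=c\,\Delta(L_1,L_3,L_4).
\]
Put $R_{PQ}=R/(L_1L_2)$. Then $f_PR_{PQ}=M_P/L_2$ on $P^\perp$, and $f_QR_{PQ}=M_Q/L_1$ on $Q^\perp$. On the line $L_1=L_2=0$, both right sides equal
\[
c\,\bigl(L_3^qL_4^{q^2}+L_3^{q^2}L_4^q\bigr).
\]
No third point of $K$ lies on $PQ$, so $R_{PQ}$ is not identically zero on this line, and it can be cancelled.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crux}]
Lemmas~\ref{lem:segre} and~\ref{lem:glue} give a form $\phi$ of degree $t$ with the required restrictions. Put $F=R\phi$. For $P\in K$, we have
\[
\nabla F=R_P\,\phi\,P=R_P\,f_P\,P=M_P\,P=\Theta\qquad\text{on $P^\perp$}.
\]
Hence $\nabla F-\Theta=R\eta$, where $\eta=(\eta_1,\ldots,\eta_4)$ is a vector of forms of degree $t-1$. We must show that $\eta=0$.

Write $\partial_j=\partial/\partial L_j$, and let $e_1,\ldots,e_4$ be the standard basis. By \eqref{eq:theta}, we have $\partial_j\Theta_i=\det(e_i,e_j,L^q,L^{q^2})$, which is symmetric in $i$ and $j$ in characteristic $2$. The same is true of $\partial_j\partial_iF$. Therefore $\partial_j(R\eta_i)=\partial_i(R\eta_j)$ for all $i$ and $j$.

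Restrict this identity to $P^\perp$ and cancel $R_P$. We find that $\eta$ is proportional to the vector $P$ at every point of $P^\perp$. On $(PQ)^\perp$ it is proportional to both $P$ and $Q$, so it vanishes. Thus each $\eta_i$ vanishes on $n-1>t-1$ lines of $P^\perp$, and hence on all of $P^\perp$. This holds for every $P\in K$, so $R$ divides $\eta_i$. Since $t-1<n$, we conclude that $\eta=0$.
\end{proof}

This completes the proofs of Theorem~\ref{thm:factor} and Theorem~\ref{thm:main}.

\section{Extension to an Ovoid}
\label{sec:extension}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $K$ be a cap with more than $(3q^2+q+4)/4$ points. It lies in a complete cap $O$, which is an ovoid by Theorem~\ref{thm:main}. Suppose that another ovoid $O'$ contains $K$, and take $X\in O'\setminus O$.

By Corollary~\ref{cor:secants} applied to $O$, the point $X$ lies on at least $q(q-1)/2$ secants of $O$. Each of them contains a point of $O\setminus K$, because $K\cup\{X\}$ is a cap. But $|O\setminus K|<q(q-1)/4$, a contradiction.
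\end{proof}

For completeness, we end with Segre's construction.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The lower bound on the gap is Theorem~\ref{thm:main}. For the upper bound we prove \eqref{eq:lower}.

Let $O$ be an elliptic quadric, and let $X\notin O$. Since $q$ is even, the tangents of $O$ through $X$ are the $q+1$ lines through $X$ in its polar plane, and $X$ lies on $(q^2-q)/2$ secants \cite{Hirschfeld}. Take $X$ together with one point of $O$ from each of these tangents and secants. The result is a cap with $(q^2+q+4)/2$ points. It has $q+2$ points in the polar plane of $X$, so no ovoid contains it. Any complete cap that contains it therefore proves \eqref{eq:lower}.
\end{proof}

\end{document}
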